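# Discrete-Time Goldfishing in Arbitrary Rational Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calogero's four solvable discrete-time goldfish models are embedded in a family of $N$-body problems that depend, at every time step, on a Möbius map and on two arbitrary rational functions. For the whole family we prove a nonlinear superposition rule. The $N$ positions at time $\ell$ are given by a determinant built from the initial data and from the general solution of the *one-body* problem. The size of this determinant does not depend on $N$ and cannot be reduced. Hence every solvable birational second-order recursion with a Riccati family of solutions yields a solvable goldfish for all $N$. The rule also shows that the algebraic degrees of the evolution, and its isochrony, are independent of $N$. Examples include isochronous models with a nonconstant field, and goldfish extensions of the McMillan map and of a discrete Painlevé II equation.

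*2020 Mathematics Subject Classification:* 37J70; 39A36; 70F10; 14E07

## 1 Introduction

The goldfish $N$-body problem [1] has the equations of motion

$$\ddot z_n=\sum_{k\ne n}\frac{2\dot z_n\dot z_k}{z_n-z_k},\qquad n=1,\dots,N, \tag{1.1a}$$

and its positions at time $t$ are the roots $w$ of

$$\sum_{k=1}^N\frac{\dot z_k(0)}{v(z_k(0),w)}=1,\qquad v(x,w)=\frac{w-x}{t}. \tag{1.1b}$$

We have written the solution so as to display a feature of it. The quantity $v(x,w)$ is the initial velocity that a *single* particle needs in order to travel from $x$ to $w$ in time $t$. This paper shows that, in discrete time, this reading of (1.1b) remains valid in arbitrary rational external fields. In general there are several such velocities, and $v$ must be replaced by a matrix having them as eigenvalues.

**Notation 1.1.** All variables are complex and the discrete time is $\ell=0,1,2,\dots$. Particle indices run from $1$ to $N$. We write $z_n=z_n(\ell)$ and $z_n^\pm=z_n(\ell\pm1)$. The particles are indistinguishable, so a configuration is the monic polynomial $\psi_\ell(w)=\prod_n[w-z_n(\ell)]$. "Generic" means outside a proper algebraic subset, which may depend on $\ell$.

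A time discretization of (1.1) was given by Suris [2], following the work of Nijhoff, Ragnisco and Kuznetsov [3] on the Ruijsenaars–Schneider system. Calogero [4] then found four solvable discrete-time models of goldfish type, with at most four effective constants, and identified isochronous cases. His closing section proposes a wider class of matrix equations. It leaves open when these yield neat equations of motion, and it obtains a solution only if the matrix equation can be solved.

Further models were found by Calogero and Leyvraz [5, 6, 7], by Bruschi, Calogero and Leyvraz [8], and by Bihun and Calogero [9]. Some of them are nonautonomous or have arbitrarily many parameters. These constructions start from an evolution of an $N\times N$ matrix, or of the $N$ coefficients of a polynomial, chosen so that it can be solved.

Here we prescribe the one-body dynamics instead, and allow it to be any birational second-order recursion with a Riccati family of solutions. We give explicit $N$-body equations extending it, and we solve them in terms of the one-body solution (Proposition 2.1). To our knowledge no such rule has been given before. The rule does not provide a closed form when the one-body problem has none. Proposition 2.2 shows that this limitation is intrinsic, because the $N$-body evolution has exactly the degrees of the one-body evolution.

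Two earlier ideas enter the proofs. The first is to view particles as eigenvalues, which goes back to Olshanetsky and Perelomov [10]; its rank-one, discrete-time form is that of [4]. The second is the noncommutative lift of plane birational maps, due to Usnich [11] (see also Kontsevich [12]). Our "moves" are his generators, and Corollary 3.1 is a close relative of his theorem that the lift is unique up to conjugation. We prove what we need directly, by means of block Sylvester determinants. Their use was suggested by the determinantal description of jumping lines of vector bundles [13].

Section 2 states the results and Section 3 proves them. Section 4 lists open problems, and an appendix collects two determinant lemmas.

## 2 Results

### 2.1 The general model

Choose Möbius maps $f_\ell$ for $\ell\ge0$, and rational functions $h_\ell\not\equiv0$ and $\sigma_\ell$ for $\ell\ge1$. Put $\check f_\ell=f_{\ell-1}^{-1}$ and

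$$g_n^+=\frac{\prod_{j}[z_j^+-f_\ell(z_n)]}{\prod_{j\ne n}[f_\ell(z_j)-f_\ell(z_n)]},\qquad 
g_n^-=\frac{\prod_{j}[z_j^--\check f_\ell(z_n)]}{\prod_{j\ne n}[\check f_\ell(z_j)-\check f_\ell(z_n)]}. \tag{2.1}$$

The equations of motion are

$$g_n^+=\frac{h_\ell(z_n)\,g_n^-}{1+\sum_k\sigma_\ell(z_k)\,g_k^-},\qquad n=1,\dots,N. \tag{2.2a}$$

Equivalently, by Lemma A.1, the new positions $z_n^+$ are the roots $w$ of

$$\sum_k\frac{h_\ell(z_k)\,g_k^-}{w-f_\ell(z_k)}=1+\sum_k\sigma_\ell(z_k)\,g_k^- . \tag{2.2b}$$

For fixed generic $\psi_\ell$, the vectors $g^\pm$ are affine coordinates for $\psi_{\ell\pm1}$, and (2.2a) is an invertible projective transformation. The equations are symmetric in the particles. Each step $(\psi_{\ell-1},\psi_\ell)\mapsto(\psi_\ell,\psi_{\ell+1})$ is therefore birational.

For $N=1$ we write $x_\ell$ for the position, and (2.2) becomes

$$x_{\ell+1}=f_\ell(x_\ell)+\frac{h_\ell(x_\ell)\,u}{1+\sigma_\ell(x_\ell)\,u},\qquad u=x_{\ell-1}-\check f_\ell(x_\ell). \tag{2.3}$$

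This recursion has the *drift solutions* $x_{\ell+1}=f_\ell(x_\ell)$, that is, $x_\ell=\phi_\ell(x_0)$ with $\phi_\ell=f_{\ell-1}\circ\dots\circ f_0$. For any solution we call $x_1-f_0(x_0)$ its initial velocity.

**Remark 2.1.** Equation (2.3) is the most general birational second-order recursion admitting these drift solutions. Indeed, birationality means that $x_{\ell+1}$ is a Möbius function of $u$ with coefficients rational in $x_\ell$, and this function must equal $f_\ell(x_\ell)$ at $u=0$.

**Remark 2.2.** Take $f_\ell(x)=x$, $h_\ell=-1-\varepsilon\alpha$, $\sigma_\ell=\sigma$ and $t=\varepsilon\ell$. Formal expansion gives

$$g_n^\pm=\pm\varepsilon\dot z_n+\frac{\varepsilon^2}{2}\Big[\ddot z_n-\sum_{k\ne n}\frac{2\dot z_n\dot z_k}{z_n-z_k}\Big]+O(\varepsilon^3).$$

So (2.2) discretizes the goldfish-type system

$$\ddot z_n=\dot z_n\Big[\alpha(z_n)+\sum_k\sigma(z_k)\dot z_k\Big]+\sum_{k\ne n}\frac{2\dot z_n\dot z_k}{z_n-z_k}.$$

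We now define the matrix that replaces $v$ in (1.1b). Fix $\ell\geq1$, and solve the one-body problem (2.3) backwards from $x_{\ell-1}=s$, $x_\ell=w$. This gives rational functions

$$x_0=\xi(s,w),\qquad x_1=\zeta(s,w).$$

Let $\mu$ and $\nu$ be the degrees of $\xi$ and $\zeta$ in $s$. If $\mu\ge1$, the powers $1,s,\dots,s^{\mu-1}$ form a basis of $\mathbb C(s,w)$ over $\mathbb C(\xi,w)$. Hence there is a unique $\mu\times\mu$ matrix $V_\ell(x,w)$ of rational functions such that

$$[\zeta-f_0(\xi)]\,s^i=\sum_{j=0}^{\mu-1}[V_\ell(\xi,w)]_{ij}\,s^j,\qquad i=0,\dots,\mu-1. \tag{2.4}$$

It is computed by the Euclidean algorithm modulo the numerator of $\xi(s,w)-x$. It is invertible because $\zeta\neq f_0(\xi)$. Its eigenvalues are the $\mu$ initial velocities that take a single particle from $x$ to $w$ in $\ell$ steps.

**Proposition 2.1 (superposition rule).** *For every $N$, every $\ell\ge1$ and generic initial data, the solution of (2.2) satisfies*

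$$\det\Big[I_\mu-\sum_{k=1}^N g_k^+(0)\,V_\ell\big(z_k(0),w\big)^{-1}\Big]=C\prod_{n=1}^N\frac{w-z_n(\ell)}{w-\phi_\ell(z_n(0))}, \tag{2.5}$$

*where $C\ne0$ does not depend on $w$. For $\mu=0$ the determinant is understood to be $1$.*

Thus the $z_n(\ell)$ are the roots of the polynomial of degree $N$ obtained by multiplying the determinant by $\prod_n[w-\phi_\ell(z_n(0))]$. No spurious roots occur.

**Remark 2.3.** Here is a small case with $\mu=2$. Take $f_0=f_1=\mathrm{id}$, $h_1=1/x$, $\sigma_1=0$ and $\ell=2$. Then $\xi=s+s(w-s)$, $\zeta=s$, and

$$V_2(x,w)=\begin{pmatrix}-x&1\\-x&1+w-x\end{pmatrix}.$$

With $r=\psi_1/\psi_0$, the determinant in (2.5) equals $r(0)r(w)-[r(w)-r(0)]/w$. This gives $\psi_2=\psi_1+[\psi_0-\psi_1/r(0)]/w$. At the roots of $\psi_1$ we get $\psi_2=\psi_0/w$, as (2.2a) requires.

To state the next result, write the coefficients of $\psi_\ell$ over their least common denominator, as functions of the coefficients of $\psi_0$ and $\psi_1$. Let $d_i^{(N)}(\ell)$, $i=0,1$, be the largest degree of the numerators and the denominator in the coefficients of $\psi_i$. This is the bidegree of the solution map $\mathbb P^N\times\mathbb P^N\dashrightarrow\mathbb P^N$, and its exponential growth rate is the algebraic entropy [14]. We call the model *isochronous with period $L$* if $\psi_{\ell+L}=\psi_\ell$ for all $\ell\ge0$, identically in the initial data.

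**Proposition 2.2.** *(i) For all $N\ge1$ and $\ell\ge1$,*

$$d_0^{(N)}(\ell)=\nu,\qquad d_1^{(N)}(\ell)=\mu .$$

*(ii) If the model is isochronous with period $L$ for one value of $N\geq1$, it is so for every $N$.*

**Remark 2.4.** The size of the determinant in (2.5) is optimal. A formula of the same shape with matrices of size $\mu'$ would express $\psi_\ell$, up to a factor, by polynomials of degree at most $\mu'$ in $g^+(0)$. By (i) this forces $\mu'\ge\mu$. In particular, a scalar rule like (1.1b) exists exactly when $\mu\le1$.

**Remark 2.5.** The degrees of the iterates of a plane birational map are bounded, or grow linearly, quadratically or exponentially [15]. By (i) the same alternatives hold for every autonomous model (2.2). Exponential growth does occur. If $f_\ell=\mathrm{id}$, $\sigma_\ell=0$ and $h_\ell=h$ is a polynomial of degree $D\ge1$, then (2.3) gives $\mu=(D+1)^{\ell-1}$. The entropy is then $\log(D+1)$ for every $N$.

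### 2.2 First example: Calogero's four models

Take, at all times,

$$f(x)=ax+b,\qquad h(x)=-a\gamma\,\frac{\eta x+\beta}{\eta f^{-1}(x)+\beta},\qquad \sigma(x)=\frac{\eta}{\eta f^{-1}(x)+\beta}.$$

Lemma A.1 gives $1+\sum_k\sigma(z_k)g_k^-=\prod_j(\eta z_j^-+\beta)/(\eta f^{-1}(z_j)+\beta)$. So (2.2a) reads

$$\prod_j\frac{z_j^+-az_n-b}{az_j^-+b-z_n}=-\gamma\,(\eta z_n+\beta)\,\frac{\prod_{j\ne n}(\eta z_j+a\beta-b\eta)}{\prod_j(\eta z_j^-+\beta)}. \tag{2.6}$$

This is the fourth model of [4]. The second model is the case $b=0$, $\beta=\gamma=1$. The third is the case $b=\eta=0$, and the first is the third with $\gamma=1$.

For $N=1$, the quantity $[x_{\ell+1}-f(x_\ell)]/(\eta x_\ell+\beta)$ is multiplied by $\gamma$ at each step. Hence the degrees of all four models grow at most linearly. For the third model $\mu\leq1$, and (2.5) gives

$$\sum_k\frac{g_k^+(0)}{w-a^\ell z_k(0)}=\frac{a-\gamma}{a^\ell-\gamma^\ell}.$$

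At $\gamma=1$ this is the solution formula of the first model in [4].

### 2.3 Second example: isochrony in a nonconstant field

Take $f(x)=qx$, $\sigma=0$ and $h(x)=q^2(x+q)/(x-1)$, with $q\ne0$. The equations of motion are

$$\prod_j\frac{z_j^+-qz_n}{qz_j^--z_n}=q^N\,\frac{z_n+q}{z_n-1}. \tag{2.7}$$

Define

$$M(\lambda)=\begin{pmatrix}q&-\lambda\\-1&1\end{pmatrix},\qquad \Pi^{(\ell)}(\lambda)=M(q^{2\ell-2}\lambda)\cdots M(q^2\lambda)M(\lambda).$$

**Proposition 2.3.** *For generic initial data, the model (2.7) has the following properties.*

*(i) The set of $N$ roots $\lambda$ of $\sum_k(z_k-1)g_k^+/(\lambda-qz_k^2)=1$ is multiplied by $q^2$ at each step.*

*(ii) The positions $z_n(\ell)$ are the eigenvalues of*

$$\big[\Pi^{(\ell)}_{11}(\Lambda)Z+\Pi^{(\ell)}_{12}(\Lambda)\big]\big[\Pi^{(\ell)}_{21}(\Lambda)Z+\Pi^{(\ell)}_{22}(\Lambda)\big]^{-1},$$

*where $Z=\operatorname{diag}[z_n(0)]$ and $\Lambda_{nk}=qz_n(0)^2\delta_{nk}+[z_n(0)-1]\,g_k^+(0)$.*

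*(iii) If $q$ is a primitive $2m$-th root of unity, the model is isochronous, with least period $2m$, for every $N$.*

### 2.4 Third example: McMillan and Painlevé goldfish

Take $h_\ell=-1$, $\sigma_\ell=0$ and $f_\ell(x)=\beta_\ell/(1-x)-1$, with $\beta_\ell\neq0$. The equations of motion are

$$\prod_j\frac{(1+z_j^+)(1-z_n)-\beta_\ell}{\beta_{\ell-1}-(1-z_j^-)(1+z_n)}=-\Big(\frac{\beta_\ell}{\beta_{\ell-1}}\Big)^{N-1}\Big(\frac{1-z_n}{1+z_n}\Big)^2\prod_j\frac{1+z_j}{1-z_j}, \tag{2.8}$$

and the one-body problem is

$$x_{\ell+1}+x_{\ell-1}=\frac{(\beta_\ell+\beta_{\ell-1})x_\ell+\beta_\ell-\beta_{\ell-1}}{1-x_\ell^2}.$$

For $\beta_\ell$ affine in $\ell$, this is the discrete Painlevé II equation at a parameter value admitting Riccati solutions. Proposition 2.1 solves (2.8), for every $N$, in terms of its general solution.

For $\beta_\ell=\beta$ it is the McMillan map. It preserves the elliptic curves $x^2y^2-x^2-y^2+2\beta xy=\text{const}$ and is solved by elliptic functions. For all but countably many $\beta$ the map has infinite order, since $f$ does. Its square is a QRT map, and QRT maps of infinite order have quadratic degree growth [16]. By Proposition 2.2, so does (2.8) for every $N$. The type of degree growth is a birational invariant, so no birational change of variables turns this model into one of the models (2.6).

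## 3 Proofs

We first realize (2.2) by a recursion for matrices. We then attach to this recursion a determinant whose dependence on $w$ changes in a controlled way at each step.

Consider the following two *moves* on pairs of complex $N\times N$ matrices:

$$\tau:(X,Y)\mapsto(Y,X),\qquad J:(X,Y)\mapsto\big(X,\,[a(X)Y+b(X)][c(X)Y+d(X)]^{-1}\big).$$

Here $a,b,c,d\in\mathbb C(x)$ and $\delta=ad-bc\not\equiv0$. The poles of $a,b,c,d$ and the zeros of $\delta$ are the *exceptional points* of $J$. The move $J$ is *regular* at $(X,Y)$ if no eigenvalue of $X$ is exceptional and $c(X)Y+d(X)$ is invertible.

A *word* is a finite sequence of moves. It is regular at a pair if each move is regular when it is applied. Regularity is a Zariski open condition. Words commute with simultaneous conjugation, and for $N=1$ they are birational maps of the plane.

### 3.1 The matrix recursion

Consider

$$U_{\ell+1}=f_\ell(U_\ell)+h_\ell(U_\ell)\,W\,[I+\sigma_\ell(U_\ell)W]^{-1},\qquad W=U_{\ell-1}-\check f_\ell(U_\ell). \tag{3.1}$$

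The step $(U_{\ell-1},U_\ell)\mapsto(U_\ell,U_{\ell+1})$ is $\tau$ followed by the move $J$ with

$$c=\sigma_\ell,\qquad d=1-\sigma_\ell\check f_\ell,\qquad a=f_\ell\,c+h_\ell,\qquad b=f_\ell\,d-h_\ell\check f_\ell .$$

For this move $\delta=h_\ell$. Let $\mathcal W_\ell$ be the resulting word $(U_0,U_1)\mapsto(U_{\ell-1},U_\ell)$.

**Lemma 3.1.** *Let $\psi_0,\psi_1$ be generic. Let $U_0,U_1$ have these characteristic polynomials, and suppose that $U_1-f_0(U_0)$ has rank at most one. Then $\mathcal W_\ell$ is regular at $(U_0,U_1)$, and $U_\ell$ has characteristic polynomial $\psi_\ell$.*

*Proof.* Each step of (2.2) is birational. We may therefore assume that, up to time $\ell$, the positions are distinct, avoid the poles of $f,\check f,h,\sigma$ and the zeros of $h$, and make the denominator in (2.2a) nonzero.

Suppose inductively that $U_{j-1},U_j$ have characteristic polynomials $\psi_{j-1},\psi_j$, and that $U_j-f_{j-1}(U_{j-1})$ has rank at most one. A Möbius map $F(x)=(a_0x+b_0)/(c_0x+d_0)$ satisfies

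$$F(A)-F(B)=(a_0d_0-b_0c_0)(c_0A+d_0)^{-1}(A-B)(c_0B+d_0)^{-1}.$$

Taking $F=\check f_j$ shows that $W=U_{j-1}-\check f_j(U_j)$ has rank at most one.

Choose a basis in which $U_j$ is diagonal. Lemma A.1 gives $W_{nn}=g_n^-$. Put $\Sigma=\sigma_j(U_j)$. Since $W$ has rank at most one,

$$\det(I+\Sigma W)=1+\operatorname{tr}\Sigma W\neq0,\qquad W(I+\Sigma W)^{-1}=\frac{W}{1+\operatorname{tr}\Sigma W}.$$

So the step is regular. The matrix $U_{j+1}-f_j(U_j)$ has rank at most one, and its diagonal entries are the right-hand sides of (2.2a). By Lemma A.1, $U_{j+1}$ has characteristic polynomial $\psi_{j+1}$. ∎

### 3.2 Block resultants

Put $\mathbb K=\mathbb C(w)$. Let $\Gamma=(\xi,\zeta)$ be any pair of functions generating the field $\mathbb C(s,w)$ over $\mathbb C$. Write $\xi=p_1/p_0$ and $\zeta=r_1/r_0$ in lowest terms in $\mathbb K[s]$, and let $\mu,\nu$ be their degrees in $s$.

Let $S_\Gamma(x,y)$ be the Sylvester matrix, of size $\mu+\nu$, whose rows are the coefficient vectors of

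$$s^i(p_1-xp_0)\quad(0\le i<\nu),\qquad s^j(r_1-yr_0)\quad(0\le j<\mu).$$

Its entries are affine in $x$ or in $y$. Substituting matrices gives a block matrix, and we set

$$R_\Gamma[X,Y]=\det S_\Gamma(X,Y)\in\mathbb K .$$

A change of normalization of the fractions multiplies this by the $N$-th power of an element of $\mathbb K^*$.

We need a second expression for $R_\Gamma$ when $\mu\ge1$. Let $H(x)$ be the matrix of multiplication by $\zeta$ on $\mathbb K(s)$ over $\mathbb K(\xi)$, in the basis $1,\dots,s^{\mu-1}$, with the convention of (2.4).

Put $P=p_1-xp_0$. Over $\mathbb K(x)$, the polynomials $s^iP$ $(i<\nu)$ and $s^j$ $(j<\mu)$ form a basis of the polynomials of degree less than $\mu+\nu$. Let $E(x)$ be the matrix converting coefficient vectors into coordinates in this basis. The last $\mu$ coordinates of a polynomial are those of its remainder modulo $P$. Moreover $\mathbb K(x)[s]/(P)\cong\mathbb K(s)$ via $x\mapsto\xi$. Therefore

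$$S_\Gamma(x,y)E(x)=\begin{pmatrix}I_\nu&0\\ *&[H(x)-y]\,G(x)\end{pmatrix},$$

where $G(x)$ is the invertible matrix of multiplication by $r_0$.

This identity is affine in $y$, and $y$ can be kept to the left of all functions of $x$. It therefore remains true for noncommuting $X,Y$. By Lemma A.2, whenever the eigenvalues of $X$ avoid a certain finite set,

$$R_\Gamma[X,Y]=\det e(X)\,\det[H(X)-I_\mu\otimes Y],\qquad e=\frac{\det G}{\det E}\in\mathbb K(x)^*. \tag{3.2}$$

**Lemma 3.2.** *Let a word, acting on scalars, map $\Gamma=(\xi,\zeta)$ to $(s,w)$. There is $\kappa\in\mathbb K^*$ with the following property. For every $N$, and every pair $(X,Y)$ at which the word is regular, with image $(X',Y')$,*

$$R_\Gamma[X,Y]=C\,\kappa(w)^N\det(w-Y'), \tag{3.3}$$

*where $C\in\mathbb C^*$ depends on $(X,Y)$.*

*Proof.* For $\Gamma=(s,w)$ the Sylvester matrix is the single entry $w-y$, so (3.3) holds for the empty word. It suffices to show that a single move, applied both to $\Gamma$ and to $(X,Y)$, multiplies $R$ by a factor of the form $C\kappa^N$.

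The move $\tau$ only permutes rows, and gives the factor $(-1)^{\mu\nu N}$.

Consider a move $J$, with images $\Gamma'=(\xi,\zeta')$ and $(X,Y')$. If $\mu=0$, then $\zeta$ and $\zeta'$ each generate $\mathbb K(s)$ over $\mathbb K$, so both have degree one. Both resultants then equal $\det(p_1-p_0X)$.

Let $\mu\ge1$. Passing from a field element to its multiplication matrix is a homomorphism of $\mathbb K(x)$-algebras. Hence $H'=(cH+d)^{-1}(aH+b)$. Evaluate all functions at a generic $X$, and write $Y$ for $I_\mu\otimes Y$. Since $a,b,c,d$ commute with $H$ and with each other,

$$\begin{aligned}(cH+d)(H'-Y')(cY+d)&=(aH+b)(cY+d)-(cH+d)(aY+b)\\&=\delta\,(H-Y).\end{aligned}$$

Taking determinants, and using (3.2) and Lemma A.2, we obtain

$$R_{\Gamma'}[X,Y']\,\det[c(X)Y+d(X)]^{\mu}=\det\rho(X)\;R_\Gamma[X,Y]. \tag{3.4}$$

Here $\rho=e'\delta^\mu/[e\det(cH+d)]\in\mathbb K(x)^*$, where $e'$ is the factor in (3.2) for $\Gamma'$. The function $\rho$ does not depend on $N$.

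We locate the zeros and poles of $\rho$ by taking $N=1$ in (3.4). Let $x_*$ be an element of the algebraic closure of $\mathbb K$ that is not an exceptional point of $J$. The binary form $p_1-x_*p_0$ of degree $\mu$ is nonzero, and the forms $r_0,r_1$ of degree $\nu$ have no common zero. So the ordinary resultant $R_\Gamma[x_*,y]$ vanishes for only finitely many $y$. The same holds for $\Gamma'$, and $y\mapsto y'$ is an invertible Möbius map at $x_*$. By (3.4), $\rho$ is finite and nonzero at $x_*$.

All zeros and poles of $\rho$ are therefore exceptional points, and these are complex numbers. Thus $\rho=\kappa_J(w)\rho_0(x)$ with $\kappa_J\in\mathbb K^*$ and $\rho_0\in\mathbb C(x)$. At every pair where $J$ is regular, both sides of (3.4) are regular and $\det\rho_0(X)\ne0$. By density, (3.4) holds at all such pairs, and the factor has the required form. ∎

**Corollary 3.1.** *Suppose that two words, acting on scalars, have the same second component. Then, at every matrix pair where both are regular, their second components have the same characteristic polynomial.*

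*Proof.* Call the common scalar component $w$. Each of the two first components generates $\mathbb C(x,y)$ over $\mathbb K$. Hence the two pairs $\Gamma$ differ by a Möbius substitution in $s$ with coefficients in $\mathbb K$.

Such a substitution multiplies $S_\Gamma$ on the left and on the right by invertible matrices over $\mathbb K$. By (3.3), the ratio of the two characteristic polynomials is then $C\kappa^N$, with $\kappa$ independent of $N$ and of the pair. The case $N=1$ shows that $\kappa$ is constant. Both polynomials are monic, so they coincide. ∎

### 3.3 Solution of the general model

We prove Proposition 2.1. The pair $\Gamma$ associated with the word $\mathcal W_\ell$ is the pair $(\xi,\zeta)$ of Section 2.1. Write $g_k=g_k^+(0)$, and put

$$X=\operatorname{diag}[z_n(0)],\qquad Y_{nk}=f_0(z_n(0))\,\delta_{nk}+g_k .$$

By Lemma A.1, $Y$ has characteristic polynomial $\psi_1$. So Lemma 3.1 applies to $(X,Y)$.

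For generic $X$, the word is also regular at $(X,f_0(X))$, because $W=0$ at each step of (3.1). There it gives $U_\ell=\phi_\ell(X)$. Apply (3.3) to both pairs and divide. The factor $\kappa^N$ cancels, and

$$\frac{R_\Gamma[X,Y]}{R_\Gamma[X,f_0(X)]}=C\prod_n\frac{w-z_n(\ell)}{w-\phi_\ell(z_n(0))}. \tag{3.5}$$

If $\mu=0$, then $R_\Gamma$ does not involve its second argument, and the left-hand side is $1$.

If $\mu\ge1$, we use (3.2) and the relation $H(x)-f_0(x)I_\mu=V_\ell(x,w)$. Group the rows and columns by particle index. Then $H(X)-I_\mu\otimes Y$ becomes $\mathcal V-\mathcal A\mathcal B$, where

$$\mathcal V=\operatorname{diag}\big[V_\ell(z_k(0),w)\big],\qquad \mathcal A=(I_\mu,\dots,I_\mu)^{T},\qquad \mathcal B=(g_1I_\mu,\dots,g_NI_\mu).$$

The left-hand side of (3.5) equals

$$\frac{\det(\mathcal V-\mathcal A\mathcal B)}{\det\mathcal V}=\det(I_\mu-\mathcal B\mathcal V^{-1}\mathcal A),$$

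which is the determinant in (2.5). ∎

### 3.4 Degrees and isochrony

We prove Proposition 2.2. For $N=1$, the degree of $x_\ell$ in $x_1$ is the degree of the extension $\mathbb C(x_0,x_1)/\mathbb C(x_0,x_\ell)$, or zero if this extension is infinite. That number is $\mu$. In the same way, the degree of $x_\ell$ in $x_0$ is $\nu$.

For general $N$, let $\hat\psi_0$ be the monic polynomial with roots $f_0(z_n(0))$. The map $\psi_0\mapsto\hat\psi_0$ is a projective linear transformation, so we may compute degrees using $\hat\psi_0$.

Let $X,Y$ be the companion matrices of $\hat\psi_0,\psi_1$, with ones on the superdiagonal and the coefficients in the last row. Then $Y-X$ has rank at most one. Consider the word that first sends $(X,Y)$ to $(f_0^{-1}(X),Y)$, using $\tau$, a move $J$ with constant coefficients, and $\tau$ again, and then applies $\mathcal W_\ell$. Its pair $\Gamma=(f_0(\xi),\zeta)$ still has degrees $\mu,\nu$.

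*Upper bound.* By Lemmas 3.1 and 3.2,

$$\kappa^{-N}R_\Gamma[X,Y]=C\,\psi_\ell(w)$$

for generic data. The coefficients of $\hat\psi_0$ occur, affinely, in at most $\nu$ rows of $S_\Gamma(X,Y)$. Those of $\psi_1$ occur in at most $\mu$ rows. Thus the coefficients of $C\psi_\ell$, including the leading one $C$, are polynomials of bidegree at most $(\nu,\mu)$. This gives $d_0^{(N)}\le\nu$ and $d_1^{(N)}\le\mu$.

*Lower bound.* Take

$$\hat\psi_0=(w-x)\chi(w),\qquad \psi_1=(w-y)\chi(w),$$

where $x,y$ and the $N-1$ roots $\theta_j$ of the monic polynomial $\chi$ are generic. The matrices $X,Y$ share the eigenvectors $(1,\theta_j,\dots,\theta_j^{N-1})^T$. They are therefore simultaneously triangular, with diagonal pairs $(\theta_j,\theta_j)$ and $(x,y)$.

Moves preserve triangularity, and they act on each diagonal pair as for $N=1$. The pairs $(\theta_j,\theta_j)$ produce generic drift solutions, and $(x,y)$ produces a generic one-body solution. So the word is regular at $(X,Y)$. Hence the coefficients of $\psi_\ell$ are regular functions there, their least common denominator does not vanish, and

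$$\psi_\ell=(w-x_\ell)\,\chi_\ell(w), \tag{3.6}$$

with $\chi_\ell$ independent of $x,y$.

Up to a sign and an additive constant, $x_\ell$ is the coefficient of $w^{N-1}$ in (3.6). The coefficients of $\hat\psi_0$ and $\psi_1$ are affine in $x$ and $y$ respectively. It follows that $\nu\le d_0^{(N)}$ and $\mu\le d_1^{(N)}$, which proves (i).

*Isochrony.* Suppose that the model has period $L$ for some $N$. The function $x_\ell$ of $(x,y)$ is nonconstant, so (3.6) gives $x_{\ell+L}=x_\ell$.

Conversely, suppose that $x_{\ell+L}=x_\ell$ for all $\ell\geq0$. Then the words $\mathcal W_{\ell+L}$ and $\mathcal W_\ell$ have the same scalar second component, where we set $\mathcal W_0=\tau$. Corollary 3.1 and Lemma 3.1 give $\psi_{\ell+L}=\psi_\ell$ for every $N$. This proves (ii). ∎

### 3.5 Solution of the second example

We prove Proposition 2.3. Put

$$\Lambda_\ell=(U_\ell-I)U_{\ell+1}+qU_\ell=qU_\ell^2+(U_\ell-I)(U_{\ell+1}-qU_\ell).$$

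By Lemma A.1, its eigenvalues are the roots described in (i). Equation (3.1) gives the first of the following identities, and the definition gives the second:

$$\Lambda_\ell-q^3I=q^2(U_\ell+qI)(U_{\ell-1}-I),\qquad \Lambda_{\ell-1}-qI=(U_{\ell-1}-I)(U_\ell+qI).$$

Products $AB$ and $BA$ have the same characteristic polynomial. Hence so do $\Lambda_\ell$ and $q^2\Lambda_{\ell-1}$, which proves (i).

For $N=1$, put $\lambda=\Lambda_0$. Then

$$x_{\ell+1}=\frac{qx_\ell-q^{2\ell}\lambda}{1-x_\ell},$$

so $x_\ell$ is the image of $x_0$ under the Möbius map with matrix $\Pi^{(\ell)}(\lambda)$. The three-move word

$$(x_0,x_1)\mapsto(x_0,\lambda)\mapsto(\lambda,x_0)\mapsto(\lambda,x_\ell)$$

therefore has the same second component as $\mathcal W_\ell$.

This word is regular at $(Z,qZ)$ for generic diagonal $Z$. Indeed, there $\Lambda_0=qZ^2$, and the matrix to be inverted is $\prod_{j=0}^{\ell-1}(I-q^jZ)$. By openness it is regular at the generic pair $(X,Y)$ of Section 3.3. Its second component there is the matrix in (ii), so Corollary 3.1 and Lemma 3.1 prove (ii).

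Finally, let $q$ be a primitive $2m$-th root of unity. Replacing $\lambda$ by $q^2\lambda$ permutes the factors of $\Pi^{(m)}(\lambda)$ cyclically. So $\operatorname{tr}\Pi^{(m)}(\lambda)$ is a polynomial in $\lambda^m$, of degree at most $m$ in $\lambda$. The coefficient of $\lambda^m$ vanishes, because the coefficient of $\lambda$ in $M(\lambda)$ is a nilpotent matrix. Hence

$$\operatorname{tr}\Pi^{(m)}(\lambda)=\operatorname{tr}M(0)^m=q^m+1=0 .$$

It follows that $\Pi^{(2m)}=[\Pi^{(m)}]^2$ is a scalar matrix. The one-body problem, which is autonomous, therefore has period $2m$. No smaller period is possible, in view of the drift solutions $q^\ell x_0$. Proposition 2.2(ii) now gives (iii). ∎

## 4 Outlook

Within the family (2.2), finding solvable or isochronous $N$-body models reduces to the same question for a single scalar recursion. We have not listed all triples $(f,h,\sigma)$ for which that recursion is integrable or periodic. Such a list would now hold for every $N$.

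Lemma 3.2 makes no rank assumption. It therefore also gives the eigenvalues of (3.1) for generic initial matrices. When $U_1-f_0(U_0)$ has higher rank, this should lead to goldfish models with internal degrees of freedom.

Two further questions remain open. The first is whether asymptotic isochrony passes from one body to $N$ bodies. The second is whether the continuous-time system of Remark 2.2 has a rule like (2.5). There the number of velocities joining two points can be infinite, so one expects an operator determinant.

## A Appendix

**Lemma A.1.** *Let $D=\operatorname{diag}(d_1,\dots,d_N)$ have distinct entries, and let $W$ have rank at most one. Then*

$$\det(w-D-W)=\prod_j(w-d_j)\,\Big[1-\sum_k\frac{W_{kk}}{w-d_k}\Big].$$

*This polynomial equals $\prod_j(w-y_j)$ if and only if*

$$W_{nn}=\frac{\prod_j(y_j-d_n)}{\prod_{j\ne n}(d_j-d_n)},\qquad n=1,\dots,N.$$

*Proof.* The first formula follows from $\det(I-A)=1-\operatorname{tr}A$ for $A$ of rank at most one, applied to $A=(w-D)^{-1}W$. Two monic polynomials of degree $N$ coincide if and only if they agree at $d_1,\dots,d_N$. This gives the second statement. ∎

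**Lemma A.2.** *Let $A(x)$ be a square matrix of rational functions, with coefficients in a field containing $\mathbb C$, that is finite at the eigenvalues $x_k$ of $X$. Let $A(X)$ be the matrix with blocks $A_{ij}(X)$. Then*

$$\det A(X)=\prod_k\det A(x_k)=\det\big[(\det A)(X)\big].$$

*Proof.* Make $X$ triangular, and group the rows and columns of $A(X)$ by the index $k$. The result is block triangular, with diagonal blocks $A(x_k)$. ∎

## References

[1] Calogero F., The neatest many-body problem amenable to exact treatments (a "goldfish"?), *Phys. D* **152–153** (2001), 78–84.

[2] Suris Yu.B., Time discretization of F. Calogero's "goldfish" system, *J. Nonlinear Math. Phys.* **12** (2005), suppl. 1, 633–647.

[3] Nijhoff F.W., Ragnisco O., Kuznetsov V.B., Integrable time-discretisation of the Ruijsenaars–Schneider model, *Comm. Math. Phys.* **176** (1996), 681–700.

[4] Calogero F., Discrete-time goldfishing, *SIGMA* **7** (2011), 082, arXiv:1108.4492.

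[5] Calogero F., Leyvraz F., New solvable discrete-time many-body problem featuring several arbitrary parameters, *J. Math. Phys.* **53** (2012), 082702.

[6] Calogero F., Leyvraz F., New solvable discrete-time many-body problem featuring several arbitrary parameters. II, *J. Math. Phys.* **54** (2013), 102702.

[7] Calogero F., Leyvraz F., A nonautonomous yet solvable discrete-time $N$-body problem, *J. Phys. A* **47** (2014), 105203.

[8] Bruschi M., Calogero F., Leyvraz F., A large class of solvable discrete-time many-body problems, *J. Math. Phys.* **55** (2014), 082703.

[9] Bihun O., Calogero F., Generations of solvable discrete-time dynamical systems, *J. Math. Phys.* **58** (2017), 052701, arXiv:1606.07278.

[10] Olshanetsky M.A., Perelomov A.M., Explicit solution of the Calogero model in the classical case and geodesic flows on symmetric spaces of zero curvature, *Lett. Nuovo Cimento* **16** (1976), 333–339.

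[11] Usnich A., The action of the Cremona group on the non-commutative ring, arXiv:0710.4561.

[12] Kontsevich M., Noncommutative identities, arXiv:1109.2469.

[13] Barth W., Moduli of vector bundles on the projective plane, *Invent. Math.* **42** (1977), 63–91.

[14] Bellon M.P., Viallet C.-M., Algebraic entropy, *Comm. Math. Phys.* **204** (1999), 425–437.

[15] Diller J., Favre C., Dynamics of bimeromorphic maps of surfaces, *Amer. J. Math.* **123** (2001), 1135–1169.

[16] Duistermaat J.J., *Discrete Integrable Systems: QRT Maps and Elliptic Surfaces*, Springer, New York, 2010.
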